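\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\newtheorem{Rem}[Lem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sd}{sd}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\GW}{\mathcal{GW}}
\newcommand{\rprod}{\sideset{}{'}\prod}

\title[$K$ and $GW$ of integral monoid schemes]{A short computation of the $K$-theory and Grothendieck--Witt theory of integral monoid schemes}
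\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eberhardt, Lorscheid and Young expressed the $K$-theory and Grothendieck--Witt spaces of an integral monoid scheme in terms of its Picard group and its global functions. We give a short proof of both formulae. Using generic fibres, we write the $Q$-construction as a category of coloured finite sets, which we then recognize as a subdivided bar construction.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This note gives a short proof of the two main theorems of Eberhardt, Lorscheid and Young \cite{ELY}. These compute the algebraic $K$-theory space and the Grothendieck--Witt spaces of an integral monoid scheme $X$ from the Picard group $\Pic(X)$ and the pointed monoid $\Gamma=\Gamma(X,\cO_X)$. As in \cite{ELY}, the scheme need not be separated or of finite type.

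The $K$-theory of pointed monoids was studied by Deitmar \cite{Deitmar} and by Chu and Morava \cite{CM}. Chu, Lorscheid and Santhanam \cite{CLS} defined the $K$-theory of monoid schemes and computed $K_0$ in the integral case. More recently, Haesemeyer and Weibel \cite{HW} have sheafified this theory in their work on matroids.

The only proof of the two theorems known to us is the original one, which passes through the general theory of proto-exact categories. Its homotopical input is a comparison of the $Q$-construction with group completion for uniquely split categories. This is proved in a companion paper \cite[Theorem 2.2]{ELYb} by adapting Quillen's argument \cite{Grayson}. Its geometric input is a pair of splitting theorems from \cite{CLS}, one for exact sequences and one for bundles, which allow the category of vector bundles to be replaced by a non-full subcategory. The hermitian case also requires results of Schlichting \cite{Schlichting} to be carried over to the proto-exact setting. The proof below uses none of these results. It rests on two observations.

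\begin{enumerate}[label=(\roman*)]
\item A vector bundle is the sum of a canonical finite set of line bundles, indexed by the orbits in its generic fibre. A morphism in the $Q$-construction colours these lines with three colours, which record the kernel, the subquotient and the cokernel.
\item Consequently, a chain of $k$ morphisms amounts to a list of $2k+1$ bundles. These lists form the edgewise subdivision of the bar construction for $\oplus$.
\end{enumerate}

Section \ref{sec:background} fixes definitions and states the three classical results that we quote: the realization lemma, invariance under edgewise subdivision and the group completion theorem for monoids. The last of these is also used in \cite{ELY}. Sections \ref{sec:local} and \ref{sec:K} establish observations (ii) and (i), respectively. Together they give \cite[Theorem 3.14]{ELY}, in which $\prod'$ denotes the restricted product.

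\begin{thm}[Theorem \ref{thm:K}]
For every integral monoid scheme $X$, there is a homotopy equivalence
\[
\cK(X)\simeq\rprod_{\cM\in\Pic(X)}\Z\times B(\Gamma^\times\wr\Sigma_\infty)^+.
\]
\end{thm}

In Section \ref{sec:GW} we add a line bundle $\cL$, which determines an involution $P(\cM)=\cM^\vee\otimes\cL$ of $\Pic(X)$. Write $\Pic(X)^P$ for its fixed set and $\Pic(X)^*$ for the complement. A symmetric form pairs up the lines of a bundle, and the hermitian $Q$-construction consists of the colourings which change sign under this pairing. Sorting lines by their orbit in $\Pic(X)$ gives \cite[Theorem 4.8]{ELY}.

\begin{thm}[Theorem \ref{thm:GW}]
For every line bundle $\cL$ on an integral monoid scheme $X$, there is a homotopy equivalence
\[
\GW(X;\cL)\simeq\rprod_{\Pic(X)^P}\GW(\Gamma)\times\rprod_{\Pic(X)^*/P}\cK(\Gamma).
\]
Here $\GW$ may be defined by the hermitian $Q$-construction or by group completion.
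\end{thm}

Both observations have precedents, and our contribution is the direct route through them. Splitting into line bundles was proved for projective spaces by Graf von Bothmer, Hinsch and Stuhler \cite{BHS}, for integral schemes in \cite{CLS}, and for connected separated schemes by Pirashvili \cite{Pirashvili}. The use of the generic point comes from \cite{CLS}. The proof of Proposition \ref{prop:local} is modelled on Waldhausen's comparison of the $Q$- and $S_\bullet$-constructions \cite[\S1.9]{Waldhausen}, with the bar construction in place of $S_\bullet$; see also \cite[\S1.8]{Waldhausen} and \cite{Segal74}. Sorting objects by the types of their indecomposable summands is the standard way to compute the $K$-theory of finite $G$-sets. It is the strategy of \cite{ELY}, and Sarazola, Shapiro and Zakharevich \cite{SSZ} have recently adapted it to finite monoid sets.

\section{Background material}\label{sec:background}

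This section contains the definitions, which agree with those of \cite{ELY}, and the results that we quote.

\subsection{Vector bundles}

Pointed monoids are commutative, with absorbing element $0$. Such a monoid is \emph{cancellative} if $ab=ac$ and $a\neq0$ imply $b=c$. Modules are pointed sets with an action. Their direct sum is the wedge sum, and the quotient by a submodule collapses that submodule to $0$. A homomorphism $f$ is \emph{normal} if it is injective outside $\ker f=f^{-1}(0)$. These notions extend stalkwise to sheaves on a monoid scheme; see \cite{CLS} for foundations.

Throughout, $X$ is an \emph{integral} monoid scheme: it is non-empty and $\cO_X(U)$ is cancellative for every open $U$. A \emph{vector bundle} is an $\cO_X$-module which is locally free of finite rank. This is the same as a finite locally projective sheaf. Indeed, a finitely generated projective module $N$ over a cancellative monoid $A$ is the image of an idempotent endomorphism $r$ of a free module $\bigoplus_{i=1}^nAe_i$. If $0\neq ae_i\in N$, then $a\,r(e_i)=ae_i$, so $r(e_i)=e_i$. Thus $N$ is a sum of some of the $Ae_i$.

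\subsection{The spaces $\cK$ and $\GW$}

A \emph{conflation} is a sequence of three vector bundles which is isomorphic to $\cE'\rightarrowtail\cE\twoheadrightarrow\cE/\cE'$ for a submodule $\cE'\subset\cE$. Its two maps are called an \emph{inflation} and a \emph{deflation}. The objects of the category $Q(X)$ are the vector bundles. A morphism $\cF\to\cE$ is an isomorphism class of diagrams
\begin{equation}\label{eq:span}
\cF\overset{p}{\twoheadleftarrow}\cE'\rightarrowtail\cE
\end{equation}
consisting of a deflation and an inflation, and composition is by pullback. Set $\cK(X)=\Omega BQ(X)$, with base point $0$.

Fix a line bundle $\cL$, and let $P(\cE)$ be the sheaf of normal homomorphisms from $\cE$ to $\cL$. A \emph{form} on $\cE$ is an isomorphism $\psi\colon\cE\to P(\cE)$ such that $\psi(s)(t)=\psi(t)(s)$ for all local sections $s,t$. Forms and isometries make up a groupoid $\cS_h$, which is symmetric monoidal under orthogonal sum. The objects of the hermitian $Q$-construction $Q_h$ are the forms \cite[\S4.1]{Schlichting}. A morphism $(\cF,\varphi)\to(\cE,\psi)$ is a morphism \eqref{eq:span} of $Q(X)$ such that $\psi|_{\cE'}=p^*\varphi$ and $\ker p$ equals
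\[
\cE'^{\perp}=\ker\bigl(\cE\xrightarrow{\psi}P(\cE)\to P(\cE')\bigr).
\]
The symbol $\GW(X;\cL)$ stands for either of the spaces
\[
\GW^Q(X;\cL)=\operatorname{hofib}_0\bigl(BQ_h\to BQ(X)\bigr),\qquad
\GW^\oplus(X;\cL)=B(\cS_h^{-1}\cS_h),
\]
where $\cS^{-1}\cS$ denotes Quillen's group completion \cite{Grayson}.

We write $\cK(\Gamma)$ and $\GW(\Gamma)$ for the spaces attached to the integral scheme $\Spec\Gamma$ and its trivial line bundle. The only neighbourhood of the closed point of $\Spec\Gamma$ is the whole space, so every vector bundle on it is trivial. Taking the stalk at this point identifies bundles with finitely generated projective $\Gamma$-modules, compatibly with normality, conflations and $P$. Hence these are the spaces attached in \cite{ELY} to the category $\Gamma\text{-}\mathsf{proj}^{\mathrm n}$.

\subsection{Homotopy theory}

We work with compactly generated spaces and replace loop spaces and homotopy fibres by CW models, so that weak equivalences are homotopy equivalences. The restricted product $\prod'_iY_i$ of pointed spaces is the filtered colimit of the finite products. The same definition applies to categories with a base object. Classifying spaces, loop spaces, homotopy fibres and $\cS\mapsto\cS^{-1}\cS$ commute up to weak equivalence with finite products and with these filtered colimits. They therefore commute with restricted products.

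For a simplicial category $C_\bullet$, write $|C_\bullet|$ for the realization of $k\mapsto BC_k$. We use the following results.

\begin{enumerate}[label=(H\arabic*),leftmargin=*]
\item\label{H1} \emph{Realization} \cite[\S IV.1]{GJ}. If a map of bisimplicial sets is a weak equivalence for each fixed value of one of the two indices, then its realization is a homotopy equivalence.

\item\label{H2} \emph{Edgewise subdivision} \cite[Appendix 1]{Segal73}. For a simplicial space $Y$, let $\sd Y$ be its precomposition with $[k]\mapsto[k]^{\mathrm{op}}*[k]=[2k+1]$. Then $|\sd Y|$ and $|Y|$ are homeomorphic.

\item\label{H3} \emph{Group completion.} Let $\cS=\bigsqcup_{n\geq0}G_n$ be a permutative groupoid with objects $n\geq0$ and groups $\Aut(n)=G_n$, such that $m\oplus n=m+n$ and $\oplus$ is faithful. Let $\cS^\bullet$ be the bar construction $k\mapsto\cS^k$ of the monoid $(\cS,\oplus)$, and put $G_\infty=\varinjlim G_n$. Then
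\[
\Omega|\cS^\bullet|\simeq\Z\times BG_\infty^+\simeq B(\cS^{-1}\cS),
\]
where the plus construction is taken with respect to the commutator subgroup, which is perfect. The first equivalence is the theorem of McDuff and Segal \cite{MS} for the homotopy commutative monoid $B\cS$, in the form proved in \cite{RW}. The second is due to Quillen \cite{Grayson}; see \cite[Proposition 3]{Weibel}. We need the second only for $\GW^\oplus$.
\end{enumerate}

\section{The $Q$-construction of a group}\label{sec:local}

In this section we define a category $Q_G$ for any group $G$ and determine its homotopy type.

A \emph{monomial matrix} over $G$ has entries in $G\sqcup\{0\}$, with exactly one non-zero entry in each row and column. Those of size $n$ form the group $G\wr\Sigma_n$. Under block sum, $\cS_G=\bigsqcup_{n\geq0}G\wr\Sigma_n$ is a permutative groupoid as in \ref{H3}.

\begin{Def}
The category $Q_G$ has objects $n\geq0$. A morphism $m\to n$ is a pair $(c,g)$, where $c\colon\{1,\dots,n\}\to\{-,0,+\}$ is a colouring and $g$ is a monomial matrix with columns indexed by $\{1,\dots,m\}$ and rows indexed by $c^{-1}(0)$. Thus $g$ matches the points of the source with the points of colour $0$.

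In a composite $(c',g')\circ(c,g)$, the matrices are multiplied. A point of $c'$-colour $\pm$ keeps its colour, and a point of $c'$-colour $0$ takes the $c$-colour of the point which $g'$ matches with it.
\end{Def}

The isomorphisms of $Q_G$ are the morphisms with $c=0$, that is, the morphisms of $\cS_G$.

\begin{Prop}\label{prop:local}
There is a homotopy equivalence $BQ_G\simeq|\cS_G^\bullet|$. Consequently,
\[
\Omega BQ_G\simeq\Z\times B(G\wr\Sigma_\infty)^+\simeq B(\cS_G^{-1}\cS_G).
\]
\end{Prop}

\begin{proof}
Let $C_k$ be the groupoid of chains $n_0\to\dots\to n_k$ in $Q_G$ and their isomorphisms. For fixed $l$, the simplicial set $k\mapsto N_lC_k$ is the nerve of the category of chains of $l$ isomorphisms in $Q_G$. The constant chains give an equivalence from $Q_G$ to this category. Hence $BQ_G\simeq|C_\bullet|$ by \ref{H1}.

Let $\iota_{a,b}\colon v\to a\oplus v\oplus b$ be the morphism which colours the three blocks by $-,0,+$ and whose matrix is the identity. These morphisms have the following properties.
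\begin{enumerate}[label=(\alph*)]
\item We have $\iota_{0,0}=\mathrm{id}$ and $\iota_{a',b'}\circ\iota_{a,b}=\iota_{a'\oplus a,\,b\oplus b'}$.
\item Every morphism is some $\iota_{a,b}$ followed by an isomorphism. To see this, sort the points of the target by colour and absorb the matrix into the isomorphism.
\item Isomorphisms $h$ and $h'$ satisfy $h'\circ\iota_{a,b}=\iota_{a',b'}\circ h$ if and only if $h'=\alpha\oplus h\oplus\beta$ for isomorphisms $\alpha\colon a\to a'$ and $\beta\colon b\to b'$, which are then unique. Indeed, the colourings of the two sides agree when $h'$ preserves the three blocks, and the matrices agree when its middle block is $h$.
\end{enumerate}
Define $\Phi_k\colon\cS_G^{2k+1}\to C_k$ by sending $(a_k,\dots,a_1,v,b_1,\dots,b_k)$ to the chain
\[
v\xrightarrow{\iota_{a_1,b_1}}a_1\oplus v\oplus b_1\xrightarrow{\iota_{a_2,b_2}}\cdots\xrightarrow{\iota_{a_k,b_k}}a_k\oplus\dots\oplus v\oplus\dots\oplus b_k,
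\]
and by taking block sums of morphisms. By induction along the chain, (b) shows that $\Phi_k$ is essentially surjective and (c) shows that it is fully faithful.

The source of $\Phi_k$ is $(\sd\cS_G^\bullet)_k$. Here the face $d_0$ adds the three middle entries, and $d_k$ deletes the two outer entries. For $0<i<k$, the face $d_i$ forms $a_{i+1}\oplus a_i$ and $b_i\oplus b_{i+1}$. Degeneracies insert a symmetrically placed pair of zeros. By (a), these operations correspond under $\Phi$ to the faces and degeneracies of chains, so $\Phi$ is simplicial. Now \ref{H1} and \ref{H2} give
\[
|C_\bullet|\simeq|\sd\cS_G^\bullet|\cong|\cS_G^\bullet|.
\]
The last assertion follows from \ref{H3}.
\end{proof}

\section{Algebraic $K$-theory of monoid schemes}\label{sec:K}

In this section we show that $Q(X)$ is a restricted product of copies of $Q_G$, where from now on $G=\Gamma^\times$.

\subsection{The lines of a vector bundle}

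Any two non-empty opens $U,V\subset X$ meet, since otherwise $\cO_X(U\cup V)=\cO_X(U)\times\cO_X(V)$ would have zero divisors. The zero ideal of a non-empty affine open is therefore a point $\eta$ which lies in every non-empty open of $X$, and it is the zero ideal of every non-empty affine open. It follows that $\cO_{X,\eta}\setminus\{0\}$ is a group and that $\cO_{X,x}\to\cO_{X,\eta}$ is injective for all $x\in X$. Hence $\cE_x\to\cE_\eta$ is injective for every vector bundle $\cE$.

Let $\Lambda(\cE)$ be the finite set of $\cO_{X,\eta}^\times$-orbits in $\cE_\eta\setminus\{0\}$. For $T\subset\Lambda(\cE)$, let $\cE_T\subset\cE$ be the subsheaf of sections whose germ at $\eta$ is zero or lies in a member of $T$. We call the subsheaves $\cE_\lambda=\cE_{\{\lambda\}}$ the \emph{lines} of $\cE$. An isomorphism of bundles carries lines to lines.

\begin{Lem}\label{lem:lines}
Let $\cE$ be a vector bundle on $X$.
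\begin{enumerate}[label=(\roman*)]
\item Each $\cE_\lambda$ is a line bundle, and $\cE_T=\bigoplus_{\lambda\in T}\cE_\lambda$. In particular, $\cE$ is the sum of its lines. In any decomposition of $\cE$ as a sum of line bundles, the summands are its lines.
\item Up to isomorphism, the conflations with middle term $\cE$ are the sequences $\cE_T\rightarrowtail\cE\twoheadrightarrow\cE_{\Lambda(\cE)\setminus T}$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Suppose that $\cE|_U=\bigoplus_i\cO_Ue_i$ with $U$ non-empty. The germs of the $e_i$ at $\eta$ represent the orbits, and every non-zero germ $ae_i$ maps into the orbit of $e_i$. Thus $\cE_T|_U$ is the sum of those $\cO_Ue_i$ whose orbit belongs to $T$. This proves the first claim. For the last, take the $e_i$ to be local generators of the given summands.

(ii) These sequences are conflations by (i). Conversely, let $\cE'\subset\cE$ be a submodule such that $\cE/\cE'$ is a vector bundle. The set $\cE'_\eta\setminus\{0\}$ is the union of a set $T$ of orbits. Since $(\cE/\cE')_x\to(\cE/\cE')_\eta$ is injective, a germ in $\cE_x$ lies in $\cE'_x$ exactly when its image in $\cE_\eta$ lies in $\cE'_\eta$. Hence $\cE'=\cE_T$.
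\end{proof}

Apply part (ii) to both maps in \eqref{eq:span}. We find that a morphism $\cF\to\cE$ of $Q(X)$ is the same as a pair
\begin{equation}\label{eq:colouring}
c\colon\Lambda(\cE)\to\{-,0,+\},\qquad g\colon\cF\xrightarrow{\ \sim\ }\cE_{c^{-1}(0)},
\end{equation}
where $\cE'=\cE_{c^{-1}\{-,0\}}$ and $\ker p=\cE_{c^{-1}(-)}$. The pullback of a sum of lines along $p$ consists of the matching lines of colour $0$ together with all lines of colour $-$. Such pairs therefore compose by the same rule as morphisms of $Q_G$.

\subsection{The $K$-theory formula}

\begin{Thm}\label{thm:K}
For every integral monoid scheme $X$, there is a homotopy equivalence
\[
\cK(X)\simeq\rprod_{\cM\in\Pic(X)}\Z\times B(\Gamma^\times\wr\Sigma_\infty)^+.
\]
\end{Thm}

\begin{proof}
For $\cM\in\Pic(X)$, let $\cE^\cM$ be the sum of the lines of $\cE$ isomorphic to $\cM$. Let $Q^\cM\subset Q(X)$ be the full subcategory of bundles with $\cE=\cE^\cM$. A pair \eqref{eq:colouring} is given separately on each $\cE^\cM$, so $\cE\mapsto(\cE^\cM)_\cM$ is an equivalence
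\[
Q(X)\simeq\rprod_{\cM\in\Pic(X)}Q^\cM.
\]
An automorphism of a line bundle is locally multiplication by a unique unit, and these units glue. Thus $\Aut(\cM)=G$, and isomorphisms between the bundles $\cM^{\oplus n}$ are monomial matrices over $G$. By \eqref{eq:colouring}, these bundles form a skeleton of $Q^\cM$ which is isomorphic to $Q_G$. Apply $\Omega B$ and Proposition \ref{prop:local}.
\end{proof}

In particular, the case $X=\Spec\Gamma$ shows that $\cK(\Gamma)\simeq\Omega BQ_G$.

\section{Grothendieck--Witt theory of monoid schemes}\label{sec:GW}

In this section we describe forms in terms of lines and deduce the second formula. Fix a line bundle $\cL$ on $X$.

\subsection{Forms and colourings}

\begin{Lem}\label{lem:forms}
Let $\cE$ be a vector bundle on $X$.
\begin{enumerate}[label=(\roman*)]
\item We have $P(\cE)=\bigoplus_\lambda\cE_\lambda^\vee\otimes\cL$. A form on $\cE$ is the same as an involution $\tau$ of $\Lambda(\cE)$ together with isomorphisms $\psi_\lambda\colon\cE_\lambda\otimes\cE_{\tau\lambda}\to\cL$ satisfying $\psi_\lambda(s\otimes t)=\psi_{\tau\lambda}(t\otimes s)$.
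\item If $\cF$ and $\cE$ carry forms, then a pair \eqref{eq:colouring} is a morphism of $Q_h$ if and only if $c\circ\tau=-c$ and $g$ is an isometry.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Over a non-empty open set, a homomorphism between line bundles is locally multiplication by a function. If it vanishes at $\eta$, then it is zero. Otherwise it is injective on all stalks and bijective at $\eta$. Hence a homomorphism from $\cE$ to $\cL$ is normal exactly when it is non-zero on at most one line. This gives the formula for $P(\cE)$. By Lemma \ref{lem:lines}(i), an isomorphism $\cE\to P(\cE)$ consists of a permutation $\tau$ and isomorphisms $\cE_\lambda\to\cE_{\tau\lambda}^\vee\otimes\cL$. It is symmetric exactly when $\tau^2=1$ and the stated identity holds.

(ii) The orthogonal of $\cE'=\cE_{c^{-1}\{-,0\}}$ is the sum of the lines $\cE_\lambda$ with $c(\tau\lambda)=+$. It equals $\ker p=\cE_{c^{-1}(-)}$ exactly when $c\circ\tau=-c$. In that case $\psi|_{\cE'}$ is pulled back from $\cE_{c^{-1}(0)}$, so the remaining condition says that $g$ is an isometry.
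\end{proof}

\subsection{The Grothendieck--Witt formula}

By Lemma \ref{lem:forms}(i), $P$ induces the involution $\cM\mapsto\cM^\vee\otimes\cL$ of $\Pic(X)$. Recall that $\Pic(X)^P$ is its fixed set and $\Pic(X)^*$ is the complement.

\begin{Thm}\label{thm:GW}
Let $\GW$ denote either $\GW^Q$ or $\GW^\oplus$. For every line bundle $\cL$ on an integral monoid scheme $X$, there is a homotopy equivalence
\[
\GW(X;\cL)\simeq\rprod_{\Pic(X)^P}\GW(\Gamma)\times\rprod_{\Pic(X)^*/P}\cK(\Gamma).
\]
\end{Thm}

\begin{proof}
For an orbit $o$ of $P$ in $\Pic(X)$, put $\cE^o=\bigoplus_{\cM\in o}\cE^\cM$. Let $\cS_h^o$, $Q_h^o$ and $Q^o$ be the full subcategories of $\cS_h$, $Q_h$ and $Q(X)$ on the objects with $\cE=\cE^o$. Let $\GW^o$ be the Grothendieck--Witt space formed from them.

The involution $\tau$ of a form sends lines of class $\cM$ to lines of class $P(\cM)$, so every form is the orthogonal sum of its parts $\cE^o$. By Lemma \ref{lem:forms}, the functor $\cE\mapsto(\cE^o)_o$ identifies $\cS_h$ with $\prod'_o\cS_h^o$, and it identifies $Q_h\to Q(X)$ with the restricted product of the functors $Q_h^o\to Q^o$. Therefore
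\begin{equation}\label{eq:orbits}
\GW(X;\cL)\simeq\rprod_o\GW^o.
\end{equation}
It remains to identify the factors.

Suppose that $o=\{\cM\}$. Choose an isomorphism $\beta\colon\cM\otimes\cM\to\cL$. It is symmetric, as one sees on a local generator of $\cM$. Writing each $\psi_\lambda$ as a unit times $\beta$ identifies forms on $\cM^{\oplus n}$ with symmetric monomial matrices $\psi$ over $G$. An isometry $\psi\to\psi'$ is a monomial matrix $g$ with $g^{\mathsf t}\psi'g=\psi$. Together with \eqref{eq:colouring} and Lemma \ref{lem:forms}(ii), this describes both $\cS_h^o$ and $Q_h^o\to Q^o$ in terms of $G$ alone. The same description holds for the unique line bundle on $\Spec\Gamma$. Hence $\GW^o\simeq\GW(\Gamma)$.

Suppose that $o=\{\cM,\cM'\}$ with $\cM\neq\cM'$. A form on $\cE=\cE^\cM\oplus\cE^{\cM'}$ is then just an isomorphism $\cE^{\cM'}\cong P(\cE^\cM)$, and every sum of copies of $\cM$ occurs as $\cE^\cM$. Any colouring of the lines of $\cE^\cM$ extends uniquely to one with $c\circ\tau=-c$. Any isomorphism $g$ between the $\cM$-parts of two forms extends uniquely to an isometry, using $P(g)^{-1}$ on the $\cM'$-parts. Thus $\cE\mapsto\cE^\cM$ gives equivalences
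\[
\cS_h^o\simeq\cS_G,\qquad Q_h^o\simeq Q^\cM,
\]
of which the first is symmetric monoidal. For $\GW^\oplus$, we obtain $\GW^o\simeq B(\cS_G^{-1}\cS_G)$. For $\GW^Q$, the space $\GW^o$ is the homotopy fibre of
\[
BQ_h^o\longrightarrow BQ^o\simeq BQ^\cM\times BQ^{\cM'}.
\]
The first component of this map has contractible homotopy fibre $F$, so
\[
\GW^o\simeq\operatorname{hofib}\bigl(F\to BQ^{\cM'}\bigr)\simeq\Omega BQ^{\cM'}\simeq\Omega BQ_G.
\]
In both cases, Proposition \ref{prop:local} gives $\GW^o\simeq\cK(\Gamma)$.
\end{proof}

\begin{Rem}
The decomposition \eqref{eq:orbits} is canonical. As in \cite{ELY}, the identification of its factors uses a representative $\cM$ of each orbit and, for a fixed class, an isomorphism $\cM\otimes\cM\cong\cL$. In the body of \cite{ELY}, the factors are written using the category of trivial bundles on $X$ in place of $\Gamma$-modules. That is the case $\cL=\cO_X$, $o=\{\cO_X\}$ of the argument above, so the two formulations agree.
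\end{Rem}

\end{document}
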